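\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\mathrm{dist}}

\title{Sharp conditions for consistency of the maximum likelihood estimator for finite location-scale mixtures under a penalty on the ratios of the scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hathaway asked how fast a lower bound $b_n$ on the ratios of the scale parameters of a finite mixture may tend to zero if the maximum likelihood estimator is to remain consistent. For mixtures of a unimodal location-scale family, we show that consistency holds at every true parameter if and only if $\log(1/b_n)=o(n)$. For a given true density the transition occurs at $b_n=e^{-c^*n}$, and we express $c^*$ through Kullback--Leibler divergences. For normal mixtures we also determine the transition to second order. The first-order results follow from a criterion for arbitrary bounded reward functions of the ratio. All results hold in every dimension, and only an upper bound on the number of components is needed.
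\end{abstract}

\section{Introduction}

This paper determines how weak a penalty on the ratios of the scale parameters can be if the penalized maximum likelihood estimator of a finite location-scale mixture is to be consistent. It replaces the sufficient conditions of Tanaka (2009) by sharp ones.

The likelihood of such a mixture is unbounded, because one component can collapse onto one observation (Kiefer and Wolfowitz, 1956). For univariate normal mixtures, Hathaway (1985) restored consistency by the constraint
\begin{equation}\label{eq:hath}
 \min_{m,m'}\sigma_m/\sigma_{m'}\ge b,
\end{equation}
provided that the true parameter satisfies it. He asked whether $b=b_n$ may tend to zero with the sample size $n$, and how fast.

The known answers are sufficient conditions. Tan, Chen and Zhang (2007) allowed $\log(1/b_n)=O((\log n)^2)$. Xu, Tan and Zhang (2010), working with switching regressions, allowed $n^{1/2}(\log n)^{-a}$ with $a>1$. The widest range we know of is that of Tanaka (2009), who allowed $n^d$ with $d<1$. His main theorem concerns the likelihood multiplied by a bounded function $\bar r_n(y)=O(y^{M+\delta}e^{n^d})$ of the ratio $y$ in (\ref{eq:hath}), where $M$ is the number of components and $\delta>0$. It assumes that $M$ is the true order and that the component densities are $O(|x|^{-\beta})$ with $\beta>2$, and it imposes a further condition linking the penalty to the largest scale. In the negative direction, Tanaka and Takemura (2005) showed inconsistency for uniform mixtures with a very small lower bound $c_n$ on the scales themselves. Their argument applies when $n^{-1}\log(1/c_n)\to\infty$. For multivariate mixtures with a fixed bound on the ratios, see Ritter (2014), Garc\'{\i}a-Escudero et al.\ (2015) and Coretto and Hennig (2025).

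In dimension one our results are the following.
\begin{itemize}
\item The condition $\bar r_n(y)\le y^{M-1}e^{o(n)}$ is sufficient for strong consistency. For a unimodal family it is also necessary for consistency at every true parameter. The corresponding condition on (\ref{eq:hath}) is $\log(1/b_n)=o(n)$.
\item Let the true density have $M_0\le M$ components, and let $D_j$ be its Kullback--Leibler divergence from the mixtures with $j$ components. The critical rate in (\ref{eq:hath}) is $b_n=e^{-c^*n}$, where $c^*=\min_{j<M_0}D_j/(M_0-j)$.
\item For normal mixtures with $M_0\ge2$, consistency in probability holds if and only if $(c^*n+\log b_n)/\sqrt n\to\infty$. For strong consistency the transition is at $c^*n+\log b_n=\tau\sqrt{2n\log\log n}$, with an explicit $\tau$.
\item The tail condition can be relaxed to $\beta>1$. For unimodal components it cannot be relaxed further.
\end{itemize}
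In dimension $p$ the same results hold with $\beta>p$ and with the ratio raised to the power $\lfloor (p+1)^2/4\rfloor$. The proof also gives the optimal exponent for penalties on the scales themselves, which were studied by Ciuperca, Ridolfi and Idier (2003), Chen, Tan and Zhang (2008), Chen and Tan (2009) and Tanaka (2009).

Several of our tools come from this literature. We use the envelopes of Wald (1949), and we sort components along subsequences as in Tanaka and Takemura (2006). Counting the observations near a collapsing component is the method of Tanaka and Takemura (2005, 2006), Chen, Tan and Zhang (2008) and Chen and Tan (2009). Alexandrovich (2014) made the multivariate count uniform by empirical process theory. Tanaka (2009) used the fact that a very short interval contains at most one observation. What we add is matching upper and lower bounds for the gain from a collapsing component. This gain can then be compared exactly with the loss from fitting the rest of the sample by fewer components.

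Section~\ref{sec:prelim} fixes the notation and the assumptions. The results are in Section~\ref{sec:main} and their proofs in Section~\ref{sec:proofs}. Section~\ref{sec:concl} says what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $p\ge1$, $M\ge2$ and probability densities $\phi_1,\dots,\phi_M$ on $\R^p$, called the kernels. For $\mu\in\R^p$ and a symmetric positive definite matrix $S$, put
\[
 f_m(x;\mu,S)=\frac{\phi_m(S^{-1}(x-\mu))}{\det S},\qquad
 f_\theta(x)=\sum_{m=1}^M\alpha_mf_m(x;\mu_m,S_m).
\]
The parameter $\theta=(\alpha_m,\mu_m,S_m)_{m\le M}$ ranges over the set $\Theta$ on which $\alpha_m\ge0$ and $\sum\alpha_m=1$. We write $f_m(x)$ for $f_m(x;\mu_m,S_m)$. Let $\sigma_m$ be the smallest eigenvalue of $S_m$, and let $\sigma_{(1)}=\min_m\sigma_m$ and $\sigma_{(M)}=\max_m\sigma_m$.

The \emph{ratio} $\rho(\theta)$ is either of the functions
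\[
 \sigma_{(1)}/\max_m\|S_m\|,\qquad \min_{m,m'}\|S_m^{-1}S_{m'}\|^{-1},
\]
where $\|\cdot\|$ is the operator norm. The first is the eigenvalue ratio. The second is Hathaway's affine invariant ratio: its square is the smallest eigenvalue among the matrices $S_m^2S_{m'}^{-2}$. For $p=1$ both equal the left side of (\ref{eq:hath}). We use only that $\rho$ is a continuous function of $S_1,\dots,S_M$ with
\begin{equation}\label{eq:rho}
 \sigma_{(1)}/\max_m\|S_m\|\le\rho(\theta)\le\sigma_{(1)}/\sigma_{(M)}.
\end{equation}
The dimension enters through the constant
\[
 \gamma=\max_{1\le k\le p}k(p+1-k)=\lfloor(p+1)^2/4\rfloor,
\]
which is $1$ for $p=1$.

The observations $X_1,X_2,\dots$ are independent with density $f_0=f_{\theta_0}$, and $P_0$, $E_0$ denote probability and expectation. For a subprobability density $g$ put
\[
 L_n(g)=\sum_{i=1}^n\log\frac{g(X_i)}{f_0(X_i)},\qquad
 \KL(g)=E_0\log\frac{f_0(X_1)}{g(X_1)},
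\]
and write $L_n(\theta)=L_n(f_\theta)$. If $a=\int g>0$, then
\begin{equation}\label{eq:sub}
 \KL(g)=\KL(g/a)-\log a .
\end{equation}
Hence $\KL(g)\in[0,\infty]$, and $\KL(g)=0$ only if $g=f_0$. Equality of densities always means equality almost everywhere.

Let $\G_j$ be the set of mixtures $f_\theta$ with at most $j$ nonzero weights, and define
\[
 M_0=\min\{j: f_0\in\G_j\},\qquad D_j=\inf_{g\in\G_j}\KL(g)\quad(1\le j\le M).
\]
A density $g\in\G_j$ with $\KL(g)=D_j<\infty$ is called a \emph{projection} of $f_0$ onto $\G_j$. Clearly $D_j=0$ for $j\ge M_0$. Lemma~\ref{lem:sorted} shows that $D_j>0$ for $j<M_0$.

\subsection{Regularity conditions}

The next two assumptions are in force throughout.

\begin{assumption}\label{a:cont}
Each $\phi_m$ is continuous at almost every point.
\end{assumption}

\begin{assumption}\label{a:tail}
For some $v\ge1$ and $\beta>p$, we have $\phi_m(z)\le v(1+|z|)^{-\beta}$ for all $z$ and $m$.
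\end{assumption}

For $p=1$ they follow from the regularity conditions of Tanaka (2009). By Assumption~\ref{a:cont}, each kernel is bounded away from zero on some ball. By Assumption~\ref{a:tail}, $f_0(x)\le C(1+|x|)^{-\beta}$. Thus $f_0^a$ is integrable for some $a<1$, which gives $E_0|\log f_0(X_1)|<\infty$. Integrating over hyperplanes, we also get a constant $C_0$ such that
\begin{equation}\label{eq:slab}
 P_0(|e\cdot X_1-a|\le w)\le C_0w\qquad(|e|=1,\ a\in\R,\ w>0).
\end{equation}

Call a kernel \emph{unimodal} if it is nonincreasing along every ray from some point, its mode. For $p=1$ and unimodal kernels, Assumption~\ref{a:tail} is necessary: without it the likelihood is unbounded even when all scales equal one value $\sigma$. If $\phi_1$ is unbounded, let the second component be positive on the whole sample and vary $\mu_1$. If instead $\phi_1$ is bounded and, say, its right tail violates the bound for every $\beta>1$, take $z_0$ to the right of the mode, $\alpha_1=1$ and $\mu_1=\min_iX_i-\sigma z_0$. With $R$ the range of the sample, the likelihood is at least $\sigma^{-n}\phi_1(z_0)\phi_1(z_0+R/\sigma)^{n-1}$. This is at least $\sigma^{-1+o(1)}$ along some sequence $\sigma\to0$.

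\subsection{Strong consistency}

\begin{definition}
Let $\hat\theta_n$ be an estimator and $\hat f_n=f_{\hat\theta_n}$. We call $\hat\theta_n$ strongly consistent if $\|\hat f_n-f_0\|_1\to0$ almost surely, and weakly consistent if this convergence holds in probability.
\end{definition}

Let $\Theta_0=\{\theta:f_\theta=f_0\}$. By Lemma~\ref{lem:sorted}(d), $\|\hat f_n-f_0\|_1\to0$ is equivalent to $\dist(\hat\theta_n,\Theta_0)\to0$ in the Euclidean distance. Since the first condition depends only on the density, our definition agrees with the one in Tanaka (2009), which goes back to Redner (1981).

\section{Main results}\label{sec:main}

\subsection{Penalties on the ratios of the scale parameters}

A reward function is a bounded nonnegative function $\bar r_n$ on $(0,1]$, not identically zero. The penalty is its reciprocal. Constant factors do not affect the estimator, so we normalize $\sup_y\bar r_n(y)=1$. Put
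\[
 Q_n(\theta)=L_n(\theta)+\log\bar r_n(\rho(\theta)).
\]
Up to a term free of $\theta$, this is the penalized log likelihood. The supremum need not be attained, so we let $\hat\theta_n$ be any estimator with $Q_n(\hat\theta_n)\ge\sup_\Theta Q_n-1$. We assume that the true parameter is not penalized exponentially.

\begin{assumption}\label{a:pen}
$\log\bar r_n(\rho(\theta_0))=o(n)$.
\end{assumption}

The penalty then matters only through the numbers
\[
 \Lambda_n(k)=\log\sup_{0<y\le1}\frac{\bar r_n(y)}{y^{\gamma k}},\qquad k=0,\dots,M-1.
\]
They are nondecreasing and convex in $k$, and $\Lambda_n(0)=0$. As the proof will show, $\Lambda_n(k)$ is the net gain from letting $k$ components collapse.

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{a:cont}--\ref{a:pen} hold.
\begin{itemize}
\item[(a)] Almost surely, for all large $n$, $\sup_\Theta Q_n<\infty$ if and only if $\Lambda_n(M-1)<\infty$.
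\end{itemize}
Suppose also that $\Lambda_n(M-1)<\infty$ for large $n$, and put
\[
 a_j=\limsup_{n\to\infty}\frac{\Lambda_n(M-j)-\Lambda_n(M-M_0)}{n},\qquad 1\le j<M_0 .
\]
\begin{itemize}
\item[(b)] If $a_j<D_j$ for all $j<M_0$, then $\hat\theta_n$ is strongly consistent.
\item[(c)] If $a_j>D_j$ for some $j<M_0$, then there is a nonrandom subsequence along which $\liminf\|\hat f_n-f_0\|_1>0$ almost surely. In particular $\hat\theta_n$ is not weakly consistent.
\end{itemize}
\end{thm}

In practice $f_0$ is unknown, and one wants a penalty that works for all true parameters.

\begin{cor}\label{cor:univ}
Consider the condition
\begin{equation}\label{eq:univ}
 \sup_{0<y\le1}\frac{\bar r_n(y)}{y^{\gamma(M-1)}}=e^{o(n)}.
\end{equation}
\begin{itemize}
\item[(a)] If (\ref{eq:univ}) holds, then $\hat\theta_n$ is strongly consistent at every $\theta_0$ satisfying Assumption~\ref{a:pen}.
\item[(b)] Let $\phi_1=\phi_2$ be unimodal, let Assumption~\ref{a:pen} hold for all $\theta_0$, and let $\Lambda_n(M-1)<\infty$ for large $n$. If (\ref{eq:univ}) fails, then $\hat\theta_n$ is not weakly consistent at some $\theta_0$. For normal mixtures, $\theta_0$ can be chosen with $M_0=M$.
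\end{itemize}
\end{cor}

Part (a) contains Theorem 1 of Tanaka (2009), under whose assumptions $\Lambda_n(M-1)=O(n^d)$ with $d<1$. For the reward $\bar r_n(y)=y^a$, the estimator is strongly consistent if $a\ge\gamma(M-1)$, and the penalized likelihood is unbounded otherwise. For $p=1$ the earlier condition was $a>M$.

Now let $b_n\in(0,1]$ tend to zero and put $t_n=\log(1/b_n)$. The \emph{constrained estimator} is obtained by taking $\bar r_n$ to be the indicator of $[b_n,1]$. Then Assumption~\ref{a:pen} holds and $\Lambda_n(k)=\gamma kt_n$. For $M_0\ge2$ define
\begin{equation}\label{eq:cstar}
 c^*=\min_{1\le j<M_0}\frac{D_j}{\gamma(M_0-j)}\in(0,\infty].
\end{equation}

\begin{cor}\label{cor:constr}
The constrained estimator has the following properties.
\begin{itemize}
\item[(a)] It is strongly consistent if $M_0=1$ or if $\limsup t_n/n<c^*$. It is not weakly consistent if $M_0\ge2$ and $\limsup t_n/n>c^*$.
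\item[(b)] The condition $t_n=o(n)$ is sufficient for strong consistency at every $\theta_0$. If $\phi_1=\phi_2$ is unimodal, it is also necessary, even for weak consistency.
\item[(c)] Let $t_n/n\to c<\infty$. Let $\mathscr P_c$ be the set of projections of $f_0$ onto those $\G_j$ for which $j$ minimizes $D_j+\gamma cj$. Then the $L_1$ distance from $\hat f_n$ to $\mathscr P_c$ tends to zero almost surely.
\end{itemize}
\end{cor}

Part (b) answers Hathaway's question about the rate. Part (c) describes the failure: an exponentially small bound acts like an order selection rule that charges $\gamma cn$ for each component.

\subsection{The critical rate for normal mixtures}

In this subsection every kernel is the standard normal density and $M_0\ge2$, so that $0<c^*<\infty$. Let $J$ be the set of $j$ attaining the minimum in (\ref{eq:cstar}). Let $\Xi_j$ be the set of parameters $\vartheta$ of $j$-component normal mixtures $f_\vartheta$ with positive weights, viewed as an open subset of a Euclidean space. Define
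\[
 \Pi_j=\{\vartheta\in\Xi_j:\KL(f_\vartheta)=D_j\},\qquad
 \varsigma(\vartheta)^2=\mathrm{Var}\Big(\log\frac{f_\vartheta(X_1)}{f_0(X_1)}\Big),
\]
\[
 \tau=\max_{j\in J}\max_{\vartheta\in\Pi_j}\frac{\varsigma(\vartheta)}{\gamma(M_0-j)},\qquad
 u_n=c^*n-t_n,\qquad \chi_n=\sqrt{2n\log\log n}.
\]
We shall see that the maximum is attained and that $0<\tau<\infty$.

\begin{thm}\label{thm:crit}
In this setting the constrained estimator has the following properties.
\begin{itemize}
\item[(a)] It is weakly consistent if and only if $u_n/\sqrt n\to\infty$.
\item[(b)] The probability that $\|\hat f_n-f_0\|_1\to0$ is one if $\liminf u_n/\chi_n>\tau$, and zero if $\limsup u_n/\chi_n<\tau$.
\item[(c)] Suppose that $\vartheta\mapsto\KL(f_\vartheta)$ has a nonsingular Hessian at each point of $\Pi_j$, $j\in J$, and that $\psi_n=u_n/(\tau\sqrt n)$ is eventually positive and nondecreasing. Then the probability in (b) is one if $\sum_n n^{-1}\psi_ne^{-\psi_n^2/2}$ converges, and zero if it diverges.
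\end{itemize}
\end{thm}

If $M_0=2$, the projection onto $\G_1$ is the normal density with the mean and covariance of $f_0$. The Hessian is the Fisher information of that density, so it is always nonsingular. Moreover $\gamma c^*$ is the negentropy of $f_0$:
\[
 \gamma c^*=\tfrac12\log\det\{2\pi e\,\mathrm{Cov}(X_1)\}+E_0\log f_0(X_1).
\]
For the equal mixture of $N(-a,1)$ and $N(a,1)$ this gives
$\frac12\log(1+a^2)-\log2\le c^*\le\frac12\log(1+a^2)$. Thus $c^*$ can be arbitrarily small or large, and the rate $e^{-n}$ plays no special role.

\subsection{Penalties on the scale parameters themselves}

Let $\bar s_n$ be a nonnegative function on positive definite matrices, and put
\[
 s_n(\theta)=\prod_{m=1}^M\bar s_n(S_m),\qquad
 \omega(S)=\min\big\{1,\ \max\{\lambda_{\min}(S)^\gamma,(\det S)^p\}\big\}.
\]
For $p=1$ we have $\omega(\sigma)=\min\{1,\sigma\}$.

\begin{thm}\label{thm:scale}
Suppose that $\log s_n(\theta_0)\ge-o(n)$ and that $\bar s_n(S)\le e^{o(n)}\omega(S)$ uniformly in $S$. Then, almost surely, $L_n+\log s_n$ is bounded above for large $n$, and any estimator that maximizes it to within $1$ is strongly consistent. If instead $\bar s_n=\omega^a$ with $0\le a<1$, then $L_n+\log s_n$ is unbounded for every $n>pM$.
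\end{thm}

For $p=1$, Theorem 2 of Tanaka (2009) needs the exponent $M$ in place of $1$. For normal mixtures, Chen, Tan and Zhang (2008) and Chen and Tan (2009) need an exponent of order $(\log n)^2$.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:lemmas} gives upper and lower bounds for the likelihood, and the later subsections compare them. The letter $C$ and the constants in $O(\cdot)$ may depend on the sample path and on the sequence under consideration, but not on $n$. In bounds stated for all $\theta$, they do not depend on $\theta$.

\subsection{Some lemmas}\label{sec:lemmas}

Choose a unit eigenvector $e_m$ of $S_m$ for the eigenvalue $\sigma_m$, and put $d_m(x)=|e_m\cdot(x-\mu_m)|$. Since $\det S_m\ge\sigma_m^p$ and $|S_m^{-1}(x-\mu_m)|\ge d_m(x)/\sigma_m$, Assumption~\ref{a:tail} gives
\begin{equation}\label{eq:comp}
 f_m(x)\le v\min\{d_m(x)^{-p},\ \sigma_m^{\beta-p}d_m(x)^{-\beta}\}.
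\end{equation}

Let $\theta_n\in\Theta$ be defined for an infinite set of integers $n$. We call the sequence \emph{sorted} if the weights converge and each component is of one of the following types.
\begin{itemize}
\item[(R)] $(\mu_m,S_m)$ converges, and the limit of $S_m$ is positive definite.
\item[(S)] $\sigma_m\to0$.
\item[(E)] $\sigma_m$ is bounded away from zero, and either $\|S_m\|\to\infty$, or $S_m$ is bounded and $|\mu_m|\to\infty$.
\end{itemize}
Every sequence has a sorted subsequence. For a sorted sequence, $\K$ denotes the set of components of type (R). Its \emph{limit} $g$ is the subprobability density $\sum_{m\in\K}\alpha_mf_m$ evaluated at the limiting parameters, with $g=0$ if $\K$ is empty. A component of type (E) tends to zero uniformly on bounded sets. By (\ref{eq:comp}), a component of type (S) tends to zero uniformly on $\{d_m>w\}$ for every $w>0$.

\begin{lem}\label{lem:sorted}
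In (a)--(c), let $\theta_n$ be sorted with limit $g$.
\begin{itemize}
\item[(a)] We have $\liminf\|f_{\theta_n}-f_0\|_1\ge\|g-f_0\|_1$. If $\int g=1$, then $\|f_{\theta_n}-g\|_1\to0$.
\item[(b)] For $j=\max\{1,|\K|\}$ we have $\KL(g)\ge D_j$. If $\KL(g)=D_j<\infty$, then $g$ is a projection onto $\G_j$.
\item[(c)] If $f_{\theta_n}\in\G_j$ and $\KL(f_{\theta_n})\to D_j<\infty$, then $g$ is a projection onto $\G_j$. Consequently a projection exists whenever $D_j<\infty$, and $D_j>0$ for $j<M_0$.
\item[(d)] For any sequence, $\|f_{\theta_n}-f_0\|_1\to0$ if and only if $\dist(\theta_n,\Theta_0)\to0$.
\end{itemize}
\end{lem}

\begin{proof}
The components of type (R) converge almost everywhere by Assumption~\ref{a:cont}, and in $L_1$ by Scheff\'e's theorem. The others tend to zero in measure on bounded sets. So $f_{\theta_n}\to g$ in measure on bounded sets, and the first claim of (a) is Fatou's lemma. If $\int g=1$, the weights outside $\K$ tend to zero, which gives the second claim. Part (b) follows from (\ref{eq:sub}).

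For (c), apply Fatou's lemma to the nonnegative functions $f_0\log(f_0/f_{\theta_n})-f_0+f_{\theta_n}$. With $a=\int g$, it gives $D_j\ge\KL(g)-1+a$. Hence $a>0$. Since $g/a\in\G_j$, (\ref{eq:sub}) yields $D_j\ge D_j+a-1-\log a$. Therefore $a=1$ and $\KL(g)=D_j$.

For (d) it suffices to argue along subsequences. If $\theta_n$ is sorted and $f_{\theta_n}\to f_0$ in $L_1$, then $g=f_0$ by (a). Replacing the weights and the components in $\K$ by their limits gives a point of $\Theta_0$ at distance $o(1)$ from $\theta_n$. Conversely, let $\theta_n'\in\Theta_0$ be sorted with $|\theta_n-\theta_n'|\to0$. Its limit is $f_0$ by (a). The weights of $\theta_n$, and its components with indices in the set $\K$ of $\theta_n'$, have the same limits as those of $\theta_n'$. Hence $f_{\theta_n}\to f_0$ in $L_1$.
\end{proof}

The next lemma says that the sample is in general position in a quantitative sense. Put $\eta_n=n^{-p-3}/(2p)$.

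\begin{lem}\label{lem:geom}
Almost surely, for all large $n$, the following statements hold for all unit vectors $e$, all $a\in\R$, $w>0$, $\mu\in\R^p$, and all positive definite $S$ with eigenvalues $s_1\le\dots\le s_p$.
\begin{itemize}
\item[(a)] $\#\{i\le n:|e\cdot X_i-a|\le w\}\le C_0wn+n^{2/3}$.
\item[(b)] $\#\{i\le n:|e\cdot X_i-a|<\eta_n\}\le p$.
\item[(c)] $\#\{i\le n:|S^{-1}(X_i-\mu)|<\eta_n/s_{p-l+1}\}\le l$ for $1\le l\le p$.
\end{itemize}
\end{lem}

\begin{proof}
Slabs form a class of finite Vapnik--Chervonenkis dimension $V$. The probability that the empirical measure differs from $P_0$ by more than $\varepsilon$ on some slab is therefore at most $8(n+1)^Ve^{-n\varepsilon^2/32}$ (Devroye, Gy\"orfi and Lugosi, 1996, Chapters 12--13). Take $\varepsilon=n^{-1/3}$. Then (a) follows from (\ref{eq:slab}) and the Borel--Cantelli lemma.

For distinct $i_0,\dots,i_p\le n$, let $Y$ be the matrix with columns $X_{i_r}-X_{i_0}$, $1\le r\le p$. Let $h_r$ be the distance from $X_{i_r}$ to the affine hull of the other $p$ points. Conditioning on those points and using (\ref{eq:slab}), we get $P_0(h_r\le n^{-p-3})\le C_0n^{-p-3}$. There are at most $pn^{p+1}$ such distances. So, almost surely, all of them exceed $n^{-p-3}$ for large $n$. The $r$th row of $Y^{-1}$ has length $1/h_r$. Hence $\|Y^{-1}\|\le\sqrt p\,n^{p+3}$, that is,
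\begin{equation}\label{eq:Y}
 \min\{|Yc|,|Y^{\top}c|\}\ge2\sqrt p\,\eta_n|c|\qquad(c\in\R^p).
\end{equation}
If $p+1$ observations satisfied the inequality in (b), we would have $|Y^\top e|<2\sqrt p\,\eta_n$. This proves (b).

For (c), take any $l+1$ distinct indices $i_0,\dots,i_l$ and extend them to $p+1$ indices. The first $l$ columns of $Y$ span a space of dimension $l$. It meets the span of the eigenvectors for $s_1,\dots,s_{p-l+1}$ in a unit vector $Yc$, where $c_r=0$ for $r>l$. By (\ref{eq:Y}), $\sum_r|c_r|\le1/(2\eta_n)$. Therefore
\[
 1/s_{p-l+1}\le|S^{-1}Yc|\le\eta_n^{-1}\max_{0\le r\le l}|S^{-1}(X_{i_r}-\mu)|. \qedhere
\]
\end{proof}

Let $I=I_n(\theta)=\{i\le n:\min_md_m(X_i)<\eta_n\}$. By Lemma~\ref{lem:geom}(b), $|I|\le pM$ for large $n$. We split the log likelihood into
\[
 A_n(\theta)=\sum_{i\in I}\log f_\theta(X_i),\qquad
 B_n(\theta)=\sum_{i\le n,\ i\notin I}\log f_\theta(X_i).
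\]

\begin{lem}\label{lem:A}
Almost surely, for all large $n$ and all $\theta$,
\[
 A_n(\theta)\le\sum_{m=1}^M\min\Big\{\gamma\log^+\frac1{\sigma_m},\ p\log^+\frac1{\det S_m}\Big\}+C\log n .
\]
\end{lem}

\begin{proof}
We have $A_n\le\sum_m\sum_{i\in I}\log^+f_m(X_i)$. Fix $m$. By (\ref{eq:comp}), the indices $i\in I$ with $d_m(X_i)\ge\eta_n$ contribute $O(\log n)$. At most $p$ indices remain. Since $f_m\le v/\det S_m$, the bound involving the determinant follows.

For the other bound, list the values of $|S_m^{-1}(X_i-\mu_m)|$ at the remaining indices as $z_0\le z_1\le\cdots$. Let $s_1\le\dots\le s_p$ be the eigenvalues of $S_m$, and put $q_k=\log^+(1/s_k)$ and $q_{p+1}=0$. The $q_k$ are nonincreasing. By Lemma~\ref{lem:geom}(c),
\[
 \log(1+z_l)\ge q_{p-l+1}-\log(1/\eta_n),
\]
the case $l=0$ being trivial. As $\beta>p$, the value of $\log f_m$ at the observation corresponding to $z_l$ is at most
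\[
 \log v+\sum_{k=1}^pq_k-p\log(1+z_l)
 \le\sum_{k=1}^{p-l}(q_k-q_{p-l+1})+C\log n
 =\sum_{k=1}^{p-l}k(q_k-q_{k+1})+C\log n .
\]
The last sums are nonnegative. Adding them over $l=0,\dots,p-1$ gives
\[
 \sum_{k=1}^pk(p+1-k)(q_k-q_{k+1})\le\gamma q_1=\gamma\log^+(1/\sigma_m). \qedhere
\]
\end{proof}

\begin{lem}\label{lem:B}
On an event of probability one, the following statements hold.
\begin{itemize}
\item[(a)] For all large $n$ and all $\theta$, $B_n(\theta)\le Cn-\frac12(\beta-p)\,n\log^+(1/\sigma_{(M)})$.
\item[(b)] For every sorted sequence with limit $g$, $\limsup B_n(\theta_n)/n\le\int f_0\log g$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eta_n<w\le1$. For $d\ge\eta_n$ we have $\log^+(w/d)=\int_{\eta_n}^w1\{d\le u\}\,du/u$. Hence Lemma~\ref{lem:geom}(a) gives, for all $\theta$ and $m$,
\begin{equation}\label{eq:ui}
 \frac1n\sum_{i\notin I}\log^+\frac{w}{d_m(X_i)}\le C_0w+n^{-1/3}\log\frac1{\eta_n}=C_0w+o(1).
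\end{equation}
By (\ref{eq:comp}),
\[
 \log f_\theta\le\log v-(\beta-p)\log^+(1/\sigma_{(M)})+\beta\sum_m\log^+(1/d_m).
\]
Summing over $i\notin I$ and using (\ref{eq:ui}) with $w=1$ proves (a).

For (b), consider a set $\K\subset\{1,\dots,M\}$ and a compact box $U$ with rational corners in the space of subvectors $(\alpha_m,\mu_m,S_m)_{m\in\K}$, where $\alpha_m\in[0,1]$ and $S_m$ is positive definite. Let $F_U$ be the upper semicontinuous envelope of $x\mapsto\sup_U\sum_{m\in\K}\alpha_mf_m(x)$, with $F_U=0$ if $\K$ is empty. It is bounded and measurable. With probability one, the strong law of large numbers holds simultaneously for all the functions $\log(F_U+\kappa)$ and $1\{|x|>R\}$ with rational $\kappa,R>0$. We work on this event, which does not depend on the sequence.

Take a sorted sequence, and a box $U$ that is a neighbourhood of its limiting subvector. Fix rational $\kappa,w\in(0,1)$ and $R$ with $P_0(|X_1|>R)\le w$. Let
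\[
 V_n=\{|x|>R\}\cup\bigcup_m\{d_m\le w\}.
\]
For large $n$, every component outside $\K$ is at most $\kappa$ off $V_n$, so that $f_{\theta_n}\le F_U+\kappa$ there. On $V_n$ we use $f_{\theta_n}\le v\max_md_m^{-p}$. In both cases,
\[
 \log f_{\theta_n}\le\log(F_U+\kappa)+1_{V_n}\log\frac{v}{\kappa w^p}+p\sum_m\log^+\frac{w}{d_m}.
\]
Sum this over the $X_i$ with $i\notin I$. Since $|I|\le pM$, Lemma~\ref{lem:geom}(a) and (\ref{eq:ui}) give
\[
 \limsup\frac{B_n(\theta_n)}n\le\int f_0\log(F_U+\kappa)+(1+MC_0)\,w\log\frac{v}{\kappa w^p}+pMC_0w .
\]
Let $w\to0$. Next let $U$ shrink to the limiting subvector, so that $F_U\to g$ boundedly and almost everywhere by Assumption~\ref{a:cont}. Finally let $\kappa\to0$ and use monotone convergence.
\end{proof}

\begin{lem}\label{lem:upper}
Put $t(\theta)=\log(1/\rho(\theta))$. On an event of probability one, the following statements hold.
\begin{itemize}
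\item[(a)] For all large $n$ and all $\theta$, $L_n(\theta)\le\gamma(M-1)t(\theta)+Cn$.
\item[(b)] For every sorted sequence with limit $g$, and with $j=\max\{1,|\K|\}$,
\[
 \limsup\frac1n\{L_n(\theta_n)-\gamma(M-j)t(\theta_n)\}\le-\KL(g).
\]
\end{itemize}
\end{lem}

\begin{proof}
By the law of large numbers, $L_n=A_n+B_n-nE_0\log f_0(X_1)+o(n)$ uniformly in $\theta$. Put $s=\log^+(1/\sigma_{(M)})$. By (\ref{eq:rho}),
\begin{equation}\label{eq:ts}
 \log^+(1/\sigma_m)\le t(\theta)+s\qquad(1\le m\le M),
\end{equation}
and the left side equals $s$ for at least one $m$. So Lemma~\ref{lem:A} gives $A_n\le\gamma(M-1)t(\theta)+\gamma Ms+C\log n$. By Lemma~\ref{lem:B}(a), $\gamma Ms+B_n/2\le Cn$ for large $n$. Hence
\[
 L_n(\theta)\le\gamma(M-1)t(\theta)+B_n(\theta)/2+Cn .
\]
This proves (a). It also proves (b) when $\K$ is empty, because then $B_n(\theta_n)/n\to-\infty$.

If $\K$ is not empty, then $s$ is bounded, and so is $\log^+(1/\sigma_m)$ for $m\in\K$. Lemma~\ref{lem:A} and (\ref{eq:ts}) now give $A_n(\theta_n)\le\gamma(M-j)t(\theta_n)+C\log n$. Add the bound of Lemma~\ref{lem:B}(b).
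\end{proof}

The last lemma of this subsection shows that the upper bound is attained.

\begin{lem}\label{lem:lower}
Let $1\le j<M$ and $g\in\G_j$. There are $y_0>0$ and $C<\infty$, depending on the sample only through $g$ and $X_1,\dots,X_{pM}$, with the following property. For all $n>pM$ and $0<y\le y_0$, some $\theta$ with $\rho(\theta)=y$ satisfies
\[
 L_n(\theta)\ge L_n(g)+\gamma(M-j)\log(1/y)-C\log n .
\]
\end{lem}

\begin{proof}
Keep $j$ components that represent $g$, and multiply their weights by $1-(M-j)/n$. Give each of the other $M-j$ components the weight $1/n$. Let $k=\lceil p/2\rceil$, so that $k(p+1-k)=\gamma$. Assign to these $M-j$ components disjoint groups of $p+1-k$ observations from $X_1,\dots,X_{pM}$.

For such a component $m$, let $x_m$ be a member of its group. Let $H_m$ be the orthogonal projection onto a $(p-k)$-dimensional subspace containing all differences within the group. Let $\zeta_m$ be the centre of a ball on which $\phi_m$ is bounded away from zero. Put
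\[
 S_m=RH_m+\varepsilon(\mathrm{Id}-H_m),\qquad \mu_m=x_m-S_m\zeta_m .
\]
For $x$ in the group, $S_m^{-1}(x-\mu_m)=\zeta_m+(x-x_m)/R$. Fix $R$ so large that all these points lie in the corresponding balls. Then $f_m(x)\ge\varepsilon^{-k}/C$ on the group. At the observations outside the groups we use $f_\theta\ge(1-M/n)g$. Since $g$ is bounded,
\begin{equation}\label{eq:spike}
 L_n(\theta)\ge L_n(g)+\gamma(M-j)\log(1/\varepsilon)-C\log n .
\end{equation}
The ratio $\rho(\theta)$ does not depend on $n$ and is continuous in $\varepsilon$. By (\ref{eq:rho}), it lies between $\varepsilon/C$ and $C\varepsilon$ for small $\varepsilon$. So every sufficiently small $y$ equals $\rho(\theta)$ for some $\varepsilon\le Cy$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Boundedness.}
By Lemma~\ref{lem:upper}(a), $\sup Q_n\le\Lambda_n(M-1)+Cn$. Conversely, let $\Lambda_n(M-1)=\infty$ and $n>pM$. Since $\bar r_n\le1$, the function $\bar r_n(y)y^{-\gamma(M-1)}$ is unbounded as $y\to0$. A single component with a large scale and a suitable location is positive at $X_1,\dots,X_n$. Applying Lemma~\ref{lem:lower} to it, with $j=1$, gives $\sup Q_n=\infty$. This proves (a).

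\paragraph{A lower bound for the maximum.}
We claim that, almost surely, for each $j$ with $D_j<\infty$,
\begin{equation}\label{eq:low}
 Q_n(\hat\theta_n)\ge\Lambda_n(M-j)-nD_j-o(n).
\end{equation}
Assumption~\ref{a:pen} gives $Q_n(\hat\theta_n)\ge Q_n(\theta_0)-1=-o(n)$, which settles $j=M$. For $j<M$, let $g$ be a projection onto $\G_j$, so that $L_n(g)=-nD_j+o(n)$. Choose $y_n$ with
\[
 \log\bar r_n(y_n)+\gamma(M-j)\log(1/y_n)\ge\Lambda_n(M-j)-1 .
\]
For those $n$ with $y_n\le y_0$, Lemma~\ref{lem:lower} gives (\ref{eq:low}). For the other $n$ we have $\Lambda_n(M-j)\le1+\gamma M\log(1/y_0)$, and (\ref{eq:low}) follows from $Q_n(\hat\theta_n)\ge-o(n)$.

\paragraph{An upper bound for the maximum.}
Fix a sample path on which (\ref{eq:low}) and Lemma~\ref{lem:upper} hold. Take a sorted subsequence of $\hat\theta_n$ with limit $g$, and put $j=\max\{1,|\K|\}$. Since $\log\bar r_n(\rho(\theta))+\gamma(M-j)t(\theta)\le\Lambda_n(M-j)$, Lemma~\ref{lem:upper}(b) gives, along the subsequence,
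\begin{equation}\label{eq:up}
 \limsup\frac1n\{Q_n(\hat\theta_n)-\Lambda_n(M-j)\}\le-\KL(g).
\end{equation}

\paragraph{The end of the proof.}
Combining (\ref{eq:up}) with (\ref{eq:low}) for the index $M_0$, we get
\[
 D_j\le\KL(g)\le\liminf\frac{\Lambda_n(M-j)-\Lambda_n(M-M_0)}n
\]
along the subsequence. Under the hypothesis of (b) this excludes $j<M_0$. For $j\ge M_0$ the right side is at most zero, so $g=f_0$. By Lemma~\ref{lem:sorted}(a), $\hat f_n\to f_0$ in $L_1$ along every sorted subsequence. This proves (b).

Under the hypothesis of (c), there are $j'<M_0$, $\delta>0$ and a nonrandom subsequence on which $\Lambda_n(M-j')-nD_{j'}\ge\Lambda_n(M-M_0)+\delta n$. By (\ref{eq:low}), on this subsequence
\[
 Q_n(\hat\theta_n)\ge\Lambda_n(M-M_0)+\delta n-o(n).
\]
If $\liminf\|\hat f_n-f_0\|_1=0$ along it, then it has a sorted subsequence with limit $f_0$. This requires $|\K|\ge M_0$, so (\ref{eq:up}) gives $Q_n(\hat\theta_n)\le\Lambda_n(M-M_0)+o(n)$. The contradiction proves (c). \qed

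\subsection{Proofs of Corollaries \ref{cor:univ} and \ref{cor:constr}}

\begin{proof}[Proof of Corollary \ref{cor:univ}]
Condition (\ref{eq:univ}) says that $\Lambda_n(M-1)=o(n)$. Then $a_j=0<D_j$ for all $j<M_0$, and (a) follows.

For (b), let $\delta=\limsup\Lambda_n(M-1)/n>0$. Convexity and $\Lambda_n(0)=0$ give
\[
 \Lambda_n(M-1)-\Lambda_n(M-2)\ge\Lambda_n(M-1)/(M-1).
\]
Thus $a_1\ge\delta/(M-1)$ whenever $M_0\ge2$. By Theorem~\ref{thm:main}(c), it suffices to find true densities outside $\G_1$ with $D_1$ arbitrarily small.

Let $z_0$ be the mode of $\phi_1$, and put $h(z)=2^p\phi_1(2z-z_0)$. Then $h$ belongs to the second family, $h\ne\phi_1$, and $h\le2^p\phi_1$ by unimodality. For $f_0=(1-\alpha)\phi_1+\alpha h$ we get
\[
 D_1\le\KL(\phi_1)\le\log(1+2^p\alpha).
\]
The functional $T(f)=\int f^3/(\int f^2)^2$ is a positive constant on each location-scale family, so it takes at most $M$ values on $\G_1$. As a function of $\alpha$, $T(f_0)$ is a polynomial of degree at most $3$ divided by one of degree exactly $4$. It therefore takes each positive value at most four times. Hence $f_0\notin\G_1$ for all but finitely many $\alpha$, and we let $\alpha\to0$.

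For normal mixtures one can instead take $h(z)=(M-1)^{-1}\sum_{m=2}^Mm^p\phi_1(mz)$. Then $h\le M^p\phi_1$, and $M_0=M$ because finite normal mixtures are identifiable (Yakowitz and Spragins, 1968).
\end{proof}

\begin{lem}\label{lem:limit}
For the constrained estimator, the following holds almost surely. Consider any sorted subsequence of $\hat\theta_n$ along which $t_n/n\to c<\infty$. Then $j=|\K|$ is at least $1$ and minimizes $D_j+\gamma cj$, and the limit $g$ is a projection onto $\G_j$.
\end{lem}

\begin{proof}
Let $j=\max\{1,|\K|\}$. Since $\Lambda_n(k)/n\to\gamma ck$, (\ref{eq:low}) and (\ref{eq:up}) give
\[
 \KL(g)+\gamma cj\le\min_{1\le j'\le M}(D_{j'}+\gamma cj')<\infty .
\]
So $g\neq0$ and $\K$ is not empty. Now apply Lemma~\ref{lem:sorted}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constr}]
Here $a_j=\gamma(M_0-j)\limsup t_n/n$. So (a) is a case of Theorem~\ref{thm:main}, and (b) is a case of Corollary~\ref{cor:univ}. Part (c) follows from Lemmas \ref{lem:limit} and \ref{lem:sorted}(a).
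\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}

Besides the ordinary law of the iterated logarithm, we use two classical results on sums $W_n$ of $n$ independent, identically distributed, centred random variables.
\begin{itemize}
\item If the summands take values in a separable Hilbert space and have a finite second moment, then $\|W_n\|=O(\chi_n)$ almost surely (Ledoux and Talagrand, 1991, Chapter 8).
\item Suppose that the summands are real, with variance one and a finite third moment, and that $\psi_n$ is eventually positive and nondecreasing. Then the probability that $W_n>\sqrt n\,\psi_n$ infinitely often is zero if $\sum n^{-1}\psi_ne^{-\psi_n^2/2}$ converges, and one if it diverges (Feller, 1946).
\end{itemize}

If $\limsup t_n/n>c^*$, then $u_n<0$ infinitely often, and all the assertions follow from Theorem~\ref{thm:main}(c). We therefore assume that $\limsup t_n/n\le c^*$.

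\paragraph{The sets of projections.}
The minimizers of $D_j+\gamma c^*j$ form the set $J^+=J\cup\{M_0\}$. For $j\in J^+$ with $j\ge2$, we have $D_{j-1}\ge D_j+\gamma c^*>D_j$. So for $j\in J^+$, a projection onto $\G_j$ needs $j$ positive weights. By Lemma~\ref{lem:sorted}(c), $\Pi_j$ is nonempty and compact. The function $\varsigma$ is continuous. It is positive on $\Pi_j$ for $j\in J$, because $f_0>0$ and $f_\vartheta\ne f_0$. Hence $0<\tau<\infty$, and $\tau$ is attained at some $j^\circ\in J$ and $\vartheta^\circ\in\Pi_{j^\circ}$, which we fix.

\paragraph{Fluctuations near the projections.}
For $j\in J^+$, cover $\Pi_j$ by finitely many open balls with closures in $\Xi_j$, and let $N_j$ be their union. Put
\[
 Z_n(\vartheta)=L_n(f_\vartheta)+n\KL(f_\vartheta),\qquad
 W_n=Z_n(\vartheta^\circ)/\varsigma(\vartheta^\circ).
\]
On each ball, $\log f_\vartheta(x)$ and each of its derivatives in $\vartheta$ are bounded by polynomials in $|x|$. So $Z_n$ is a sum of independent, identically distributed, centred, square integrable elements of the Sobolev space $H^k$ of the ball, for every $k$. In particular $E_0\|Z_n\|_{H^k}^2=O(n)$. For large $k$, $H^k$ embeds continuously in $C^1$ of the closed ball. Therefore
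\begin{equation}\label{eq:fluct}
 \sup_{N_j}|Z_n|=O_P(\sqrt n),\qquad \sup_{N_j}|\nabla Z_n|=O(\chi_n)\quad\text{a.s.}
\end{equation}
Apply the ordinary law of the iterated logarithm on a countable dense subset of $\Pi_j$, and use the gradient bound. This shows that, almost surely, along any subsequence,
\begin{equation}\label{eq:lil}
 \vartheta_n\to\vartheta^*\in\Pi_j\quad\Longrightarrow\quad
 \limsup Z_n(\vartheta_n)/\chi_n\le\varsigma(\vartheta^*).
\end{equation}
We also have
\begin{equation}\label{eq:null}
 \sup_{\vartheta\in N_{M_0}}L_n(f_\vartheta)\le O(\log n)\quad\text{a.s.}
\end{equation}
Indeed, $N_{M_0}$ has a $1/n$-net of $O(n^q)$ points, where $q=\dim\Xi_{M_0}$. At each of them, $P_0(L_n>(q+2)\log n)\le n^{-q-2}$ by Markov's inequality, so the Borel--Cantelli lemma applies. Passing to the net changes $L_n$ by at most $Cn^{-1}\sum_{i\le n}(1+|X_i|^2)=O(1)$.

\paragraph{Bounding the maximum up to a logarithmic term.}

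\begin{lem}\label{lem:crit}
Almost surely, the following statements hold for every subsequence.
\begin{itemize}
\item[(a)] If $\|\hat f_n-f_0\|_1$ is bounded away from zero along it, then there are $j\in J$, a further subsequence, and $\vartheta_n\to\vartheta^*\in\Pi_j$ such that
\[
 \gamma(M_0-j)u_n\le L_n(f_{\vartheta_n})+nD_j+O(\log n)\le Z_n(\vartheta_n)+O(\log n).
\]
\item[(b)] If $\|\hat f_n-f_0\|_1\to0$ along it, then $W_n\le u_n/\tau+O(\log n)$ along it.
\end{itemize}
\end{lem}

\begin{proof}
In (b) it suffices to show that every subsequence has a further one on which the bound holds. So in both parts we may assume that $\hat\theta_n$ is sorted and that $t_n/n\to c\le c^*$. If $c<c^*$, Lemma~\ref{lem:limit} gives $g=f_0$. Then the case (a) does not occur, and (b) holds because $W_n=o(n)$.

Let $c=c^*$. By Lemma~\ref{lem:limit}, $j=|\K|$ lies in $J^+$ and $g$ is a projection onto $\G_j$. Let $\vartheta_n$ consist of the components of $\hat\theta_n$ in $\K$, with the weights rescaled to sum to one. Then $\vartheta_n\to\vartheta^*\in\Pi_j$. By (\ref{eq:low}) and Lemmas \ref{lem:A} and \ref{lem:B}(b),
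\[
 \gamma(M-j)t_n-nD_j-o(n)\le L_n(\hat\theta_n)\le\gamma\sum_{m\notin\K}\log^+\frac1{\sigma_m}-nD_j+o(n).
\]
Each of the $M-j$ summands is at most $t_n+O(1)$ by (\ref{eq:ts}). Hence each equals $c^*n+o(n)$. By (\ref{eq:comp}), there is $\delta>0$ such that $f_m(X_i)\le e^{-\delta n}$ for $m\notin\K$, $i\notin I$ and large $n$.

On the other hand, $\max_{i\le n}|X_i|^2=O(\log n)$ almost surely, so $f_{\vartheta_n}(X_i)\ge n^{-C}$ for all $i\le n$. Thus $\hat f_n(X_i)\le(1+n^Ce^{-\delta n})f_{\vartheta_n}(X_i)$ for $i\notin I$, and
\[
 B_n(\hat\theta_n)\le\sum_{i=1}^n\log f_{\vartheta_n}(X_i)+O(\log n).
\]
Together with Lemma~\ref{lem:A}, this gives
\begin{equation}\label{eq:fineup}
 L_n(\hat\theta_n)\le L_n(f_{\vartheta_n})+\gamma(M-j)t_n+O(\log n).
\end{equation}
Lemma~\ref{lem:lower}, applied to $f_0$ and to $f_{\vartheta^\circ}$, gives
\begin{align}
 L_n(\hat\theta_n)&\ge\gamma(M-M_0)t_n-O(\log n),\label{eq:fine1}\\
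 L_n(\hat\theta_n)&\ge Z_n(\vartheta^\circ)-nD_{j^\circ}+\gamma(M-j^\circ)t_n-O(\log n).\label{eq:fine2}
\end{align}
When $M_0=M$, (\ref{eq:fine1}) holds because $\theta_0$ eventually satisfies the constraint.

For $j\in J$ we have $\gamma(M_0-j)t_n=nD_j-\gamma(M_0-j)u_n$. In case (a), $g\ne f_0$, so $j\in J$. The first inequality of (a) follows from (\ref{eq:fineup}) and (\ref{eq:fine1}), and the second from $\KL(f_{\vartheta_n})\ge D_j$. In case (b), $g=f_0$, so $j=M_0$. Then (\ref{eq:null}), (\ref{eq:fineup}) and (\ref{eq:fine2}) give $Z_n(\vartheta^\circ)\le\gamma(M_0-j^\circ)u_n+O(\log n)$. Divide by $\varsigma(\vartheta^\circ)=\gamma(M_0-j^\circ)\tau$.
\end{proof}

\paragraph{Proof of (a).}
Let $u_n/\sqrt n\to\infty$. By (\ref{eq:fluct}), every subsequence has a further nonrandom subsequence on which $\max_{j\in J}\sup_{N_j}|Z_n|/u_n\to0$ almost surely. On it, $\|\hat f_n-f_0\|_1\to0$ almost surely by Lemma~\ref{lem:crit}(a). This is weak consistency.

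Conversely, suppose that the estimator is weakly consistent and that $u_n\le a\sqrt n$ along a subsequence, for some constant $a$. Pass to a further subsequence on which $\|\hat f_n-f_0\|_1\to0$ almost surely. By Lemma~\ref{lem:crit}(b), $P_0(W_n\le(a/\tau+1)\sqrt n)\to1$ along it. This contradicts the central limit theorem.

\paragraph{Proof of (b).}
On almost every path where $\|\hat f_n-f_0\|_1\not\to0$, Lemma~\ref{lem:crit}(a) and (\ref{eq:lil}) give $\liminf u_n/\chi_n\le\tau$. On almost every path where $\|\hat f_n-f_0\|_1\to0$, Lemma~\ref{lem:crit}(b) and $\limsup W_n/\chi_n=1$ give $\limsup u_n/\chi_n\ge\tau$. Both assertions follow.

\paragraph{Proof of (c).}
If $\psi_n$ is bounded, the series diverges and (b) applies. So let $\psi_n\to\infty$. Note that the terms with $\psi_n>n^{1/4}$ have a finite sum.

Suppose that the series converges. The points of $\Pi_j$, $j\in J$, are isolated minima, so these compact sets are finite. In Lemma~\ref{lem:crit}(a) put $\Delta_n=|\vartheta_n-\vartheta^*|$. By (\ref{eq:fluct}) and the condition on the Hessian, for some $\delta>0$,
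\[
 L_n(f_{\vartheta_n})+nD_j\le Z_n(\vartheta^*)+C\chi_n\Delta_n-\delta n\Delta_n^2\le Z_n(\vartheta^*)+O(\log\log n).
\]
Also $\gamma(M_0-j)u_n\ge\varsigma(\vartheta^*)\sqrt n\,\psi_n$. So, up to a null set, failure of convergence implies that one of finitely many $\vartheta^*$ satisfies
\[
 Z_n(\vartheta^*)/\varsigma(\vartheta^*)>\sqrt n\,(\psi_n-n^{-1/4})\quad\text{infinitely often}.
\]
The sequence $\psi_n-n^{-1/4}$ is eventually nondecreasing. Its series converges, because the terms with $\psi_n\le n^{1/4}$ grow by a factor of at most $e$ and the others remain summable. By Feller's test this event has probability zero.

Suppose that the series diverges, and put $\tilde\psi_n=\min\{\psi_n,n^{1/4}\}$. The sequence $\tilde\psi_n+1/\tilde\psi_n$ is eventually nondecreasing. Its series diverges, because the terms with $1\le\psi_n\le n^{1/4}$ are at least $e^{-3/2}$ times the original ones. By Feller's test, almost surely $W_n>\sqrt n\,\tilde\psi_n+n^{1/4}$ infinitely often. Since $W_n=o(n^{3/4})$, we have $\tilde\psi_n=\psi_n$ for all large such $n$. So $W_n>u_n/\tau+n^{1/4}$ infinitely often, and Lemma~\ref{lem:crit}(b) excludes convergence. \qed

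\subsection{Proof of Theorem \ref{thm:scale}}

The $m$th minimum in Lemma~\ref{lem:A} equals $-\log\omega(S_m)$. Hence $A_n(\theta)+\log s_n(\theta)\le o(n)$ uniformly in $\theta$, and
\[
 L_n(\theta)+\log s_n(\theta)\le B_n(\theta)-nE_0\log f_0(X_1)+o(n).
\]
Boundedness follows from Lemma~\ref{lem:B}(a). At the estimator the left side is at least $\log s_n(\theta_0)-1\ge-o(n)$. By Lemma~\ref{lem:B}(b), the limit $g$ of any sorted subsequence satisfies $\KL(g)\le0$. So $g=f_0$, and strong consistency follows from Lemma~\ref{lem:sorted}(a).

For the last assertion, use the construction of Lemma~\ref{lem:lower} with a density $g\in\G_1$ that is positive at $X_1,\dots,X_n$. For small $\varepsilon$, each collapsing component has $\omega(S_m)\ge\varepsilon^\gamma$. By (\ref{eq:spike}), for fixed $n$,
\[
 L_n(\theta)+\log s_n(\theta)\ge(1-a)\gamma(M-1)\log(1/\varepsilon)-O(1),
\]
which tends to infinity as $\varepsilon\to0$. \qed

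\section{Conclusion}\label{sec:concl}

Under the constraint $\rho(\theta)\ge b_n$, a collapsing component gains $\gamma\log(1/b_n)$ in log likelihood to first order, while fitting the rest of the sample by $j$ components loses $nD_j$. Comparing these quantities answers Hathaway's question about the rate.
\begin{itemize}
\item For mixtures of a unimodal family satisfying our two regularity conditions, a sequence $b_n\to0$ gives consistency at every true parameter exactly when $\log(1/b_n)=o(n)$.
\item For a given true density with at least two components, the critical rate is $e^{-c^*n}$. For a single true component, every rate gives consistency.
\end{itemize}

Two boundary questions are left open. Theorem~\ref{thm:main} does not decide the case in which $a_j\le D_j$ for all $j<M_0$ with equality for some $j$. We have treated that case only for the constrained estimator of a normal mixture, and the argument does not carry over to all kernels, since $\varsigma$ can vanish for uniform mixtures. For normal mixtures the criterion for weak consistency covers every sequence $b_n\to0$. Strong consistency is undecided only when $\liminf u_n/\chi_n\le\tau\le\limsup u_n/\chi_n$ and the hypotheses of Theorem~\ref{thm:crit}(c) fail.

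\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Alexandrovich, G. (2014). A note on the article `Inference for multivariate normal mixtures' by J. Chen and X. Tan. \emph{J. Multivariate Anal.} 129, 245--248.
\item Chen, J. and Tan, X. (2009). Inference for multivariate normal mixtures. \emph{J. Multivariate Anal.} 100, 1367--1383.
\item Chen, J., Tan, X. and Zhang, R. (2008). Inference for normal mixtures in mean and variance. \emph{Statist. Sinica} 18, 443--465.
\item Ciuperca, G., Ridolfi, A. and Idier, J. (2003). Penalized maximum likelihood estimator for normal mixtures. \emph{Scand. J. Statist.} 30, 45--59.
\item Coretto, P. and Hennig, C. (2025). Consistency for constrained maximum likelihood estimation and clustering based on mixtures of elliptically-symmetric distributions under general data generating processes. \emph{J. Multivariate Anal.} 209, 105446.
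\item Devroye, L., Gy\"orfi, L. and Lugosi, G. (1996). \emph{A Probabilistic Theory of Pattern Recognition}. Springer.
\item Feller, W. (1946). The law of the iterated logarithm for identically distributed random variables. \emph{Ann. of Math.} 47, 631--638.
\item Garc\'{\i}a-Escudero, L. A., Gordaliza, A., Matr\'an, C. and Mayo-Iscar, A. (2015). Avoiding spurious local maximizers in mixture modeling. \emph{Stat. Comput.} 25, 619--633.
\item Hathaway, R. J. (1985). A constrained formulation of maximum-likelihood estimation for normal mixture distributions. \emph{Ann. Statist.} 13, 795--800.
\item Kiefer, J. and Wolfowitz, J. (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. \emph{Ann. Math. Statist.} 27, 887--906.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\item Redner, R. (1981). Note on the consistency of the maximum likelihood estimate for nonidentifiable distributions. \emph{Ann. Statist.} 9, 225--228.
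\item Ritter, G. (2014). \emph{Robust Cluster Analysis and Variable Selection}. Chapman \& Hall/CRC.
\item Tan, X., Chen, J. and Zhang, R. (2007). Consistency of the constrained maximum likelihood estimator in finite normal mixture models. \emph{Proceedings of the American Statistical Association}, 2113--2119.
\item Tanaka, K. (2009). Strong consistency of the maximum likelihood estimator for finite mixtures of location-scale distributions when penalty is imposed on the ratios of the scale parameters. \emph{Scand. J. Statist.} 36, 171--184. We use the numbering of arXiv:0710.2183.
\item Tanaka, K. and Takemura, A. (2005). Strong consistency of MLE for finite uniform mixtures when the scale parameters are exponentially small. \emph{Ann. Inst. Statist. Math.} 57, 1--19.
\item Tanaka, K. and Takemura, A. (2006). Strong consistency of the maximum likelihood estimator for finite mixtures of location-scale distributions when the scale parameters are exponentially small. \emph{Bernoulli} 12, 1003--1017. Full version: arXiv:math/0605148.
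\item Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. \emph{Ann. Math. Statist.} 20, 595--601.
\item Xu, J., Tan, X. and Zhang, R. (2010). A note on Phillips (1991): ``A constrained maximum likelihood approach to estimating switching regressions''. \emph{J. Econometrics} 154, 35--41.
\item Yakowitz, S. J. and Spragins, J. D. (1968). On the identifiability of finite mixtures. \emph{Ann. Math. Statist.} 39, 209--214.
\end{list}

\end{document}
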